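\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fw}{\mathfrak{w}}
\renewcommand{\phi}{\varphi}

\title[Dickson $m$-tuples of full density]{Dickson $m$-tuples of full density, in Bohr sets and in ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

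\begin{document}

\begin{abstract}
We prove that for each $m$ there is a Bohr set of integers such that almost every $m$-tuple of its elements has infinitely many translates consisting entirely of primes. In every number field with infinitely many units, we prove the same with a nonzero ideal in place of the Bohr set.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

De Polignac conjectured that every even number is the difference of two primes in infinitely many ways. Dickson's conjecture extends this to longer patterns. Call $(h_1,\dots,h_m)$ a \emph{Dickson $m$-tuple} if $n+h_1,\dots,n+h_m$ are simultaneously prime for infinitely many $n$. Such a tuple must be \emph{admissible}, meaning that it misses a residue class modulo every prime, and the conjecture is that nothing more is needed.

Following Zhang's theorem \cite{zhang} on bounded gaps, Maynard \cite{maynard} and Tao proved that every sufficiently long admissible tuple contains a Dickson $m$-tuple. Their argument does not say which one, so it is natural to ask how likely a randomly chosen tuple is to be a Dickson tuple. Granville, Kane, Koukoulopoulos and Lemke Oliver \cite{GKKL} found essentially the best answer that can be drawn from the statement of the Maynard--Tao theorem, namely a proportion $e^{-O(m^2)}$. They also showed that the \emph{de Polignac numbers}, those $h$ for which $(0,h)$ is a Dickson pair, have lower density greater than $1/354$. Li and Ma \cite{LM} recently raised this to $1/6$, using a sieve theorem of Merikoski \cite{merikoski}. The classical results on prime tuples on average, such as Balog's \cite{balog}, do not bear on the question, since they provide only finitely many prime translates of each tuple.

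The aim of this paper is to find sets of positive density in which the probability is \emph{one}. We say that $X\subset\Z^D$ is \emph{null} if it has upper Banach density zero, that is, if
\[
\sup_{a\in\Z^D}\big|X\cap(a+[N]^D)\big|=o(N^D)\qquad(N\to\infty),
\]
where $[N]=\{1,\dots,N\}$. A \emph{Bohr set} in $\Z^d$ is a set of the form
\[
B(\Gamma,\rho)=\{h\in\Z^d:\ \|\alpha\cdot h\|<\rho\ \text{ for all }\alpha\in\Gamma\},
\]
with $\Gamma\subset(\R/\Z)^d$ finite and $\rho>0$. Finitely many translates of a Bohr set cover $\Z^d$, so it occupies a positive proportion of every large cube.

\begin{theorem}\label{thm:Z}
For every $m\ge2$ there is a Bohr set $B\subset\Z$ such that all elements of $B^m$, outside a null set, are Dickson $m$-tuples.
\end{theorem}

So if we take any $m$ intervals of length $N$, however far apart, and pick a random element of $B$ from each, then we obtain a Dickson $m$-tuple with probability $1-o(1)$. The case $m=2$ says that the de Polignac numbers contain a Bohr set apart from a null set. This strengthens Pintz's theorem \cite{pintz} that they have bounded gaps. It is also the conclusion that F\o lner \cite{folner} obtained for the differences of a set of positive density.

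One would prefer an arithmetic progression to a Bohr set, and we can obtain this as soon as there is a unit of infinite order. Let $K$ be a number field of degree $d$, and identify its ring of integers $\CO$ with $\Z^d$ by choosing a basis. We call $\pi\in\CO$ a \emph{prime} if it is positive at every real embedding and its norm is a prime number. Dickson tuples in $\CO$ are defined as before, with $n\in\CO$. Castillo, Hall, Lemke Oliver, Pollack and Thompson \cite{CHLPT} extended the Maynard--Tao theorem to number fields.

\begin{theorem}\label{thm:K}
Let $K$ be any number field other than $\Q$ and the imaginary quadratic fields. For every $m\ge2$ there is an integer $q\ge1$ such that all elements of $(q\CO)^m$, outside a null set, are Dickson $m$-tuples.
\end{theorem}

Taking norms turns this into a statement about ordinary primes. For example, $K=\Q(\sqrt2)$ gives the following.

\begin{corollary}
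For every $m\ge2$ there is an integer $q\ge1$ such that, for all $(a_1,b_1,\dots,a_m,b_m)\in(q\Z)^{2m}$ outside a null set, the $m$ polynomials
\[
(x+a_i)^2-2(y+b_i)^2\qquad(1\le i\le m)
\]
are simultaneously prime for infinitely many $(x,y)\in\Z^2$.
\end{corollary}

Like the authors of \cite{GKKL}, we keep the sieve theory apart from the combinatorics, but we need a stronger input from the sieve. We call a family $\CD$ of finite subsets of $\Z^d$ \emph{rich} if:
\begin{itemize}
\item every translate of a member of $\CD$ belongs to $\CD$;
\item every subset of a member of $\CD$ belongs to $\CD$;
\item there is a constant $c>0$ with the following property. For each $r\ge1$ there are integers $k,q\ge1$ such that, given any pairwise disjoint $k$-element sets $H_1,\dots,H_r\subset q\Z^d$, some member of $\CD$ meets at least $cr$ of them.
\end{itemize}
It is essential that $c$ does not depend on $r$.

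\begin{proposition}\label{prop:rich}
In every number field, the finite subsets of $\CO$ that have infinitely many translates consisting of primes form a rich family.
\end{proposition}

For $K=\Q$ this is due to Banks, Freiberg and Maynard \cite{BFM}, and in Section \ref{sec:sieve} we carry their second moment argument over to general $K$. Our main new tool is the next result, which together with Proposition \ref{prop:rich} gives Theorem \ref{thm:Z}.

\begin{theorem}\label{thm:comb}
Let $\CD$ be a rich family in $\Z^d$ and let $m\ge2$. There is a Bohr set $B\subset\Z^d$ such that the set of $(h_1,\dots,h_m)\in B^m$ with $\{h_1,\dots,h_m\}\notin\CD$ is null.
\end{theorem}

The idea of the proof is as follows. A set of exceptional tuples of positive density allows us to build a configuration of clusters, a fixed fraction of which must be missed by any member of $\CD$. Such configurations survive perturbation by elements of a Bohr set. If that Bohr set also has many exceptional tuples, then we can repeat the construction inside every cluster, at a much smaller scale. The losses multiply, and eventually contradict richness.

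We fall short of proving that almost all \emph{admissible} tuples are Dickson tuples, and neither $B$ nor $q$ is effective. Section \ref{sec:limits} explains which features of our results are forced by the method.

\section{Primes in many parts of a tuple}\label{sec:sieve}

In this section we prove Proposition \ref{prop:rich}. We first record what we need about the distribution of primes. Write $|\fq|$ for the norm of an ideal $\fq$. Let $A_0(N)$ be the set of $n\in\CO$ that are positive at all real embeddings and have all conjugates at most $N$ in absolute value, and put $A(N)=A_0(2N)\setminus A_0(N)$. Then $|A(N)|\asymp N^d$, and each residue class modulo $\fq$ contains
\begin{equation}\label{eq:lattice}
|A(N)|/|\fq|+O(N^{d-1})
\end{equation}
elements of $A(N)$. Let $P(N)$ be the set of elements of $A(N)$ that generate prime ideals. By theorems of Mitsui \cite{mitsui} and Hinz \cite{hinz}, we have $|P(N)|\asymp N^d/\log N$, and there is a $\theta=\theta(K)\in(0,1/2]$ such that
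\begin{equation}\label{eq:BV}
\sum_{|\fq|\le N^\theta}\ \max_{(b,\fq)=1}\left|\#\{\pi\in P(N):\pi\equiv b\bmod\fq\}-\frac{|P(N)|}{\phi(\fq)}\right|\ll_C\frac{N^d}{(\log N)^C}
\end{equation}
for every $C>0$. See \cite[Section 2]{CHLPT} for these facts in this form.

Set $R=N^{\theta/7}$, and call a prime \emph{large} if its norm exceeds $R^3$. An ideal has $O((\log N)^d)$ generators in $A(N)$. Hence at most $R^{3+o(1)}$ elements of $P(N)$ have norm $\le R^3$. Also, at most $N^{d/2+o(1)}$ of them have composite norm, and none do if $d=1$. We may therefore redefine $P(N)$ to be the set of large primes in $A(N)$ without affecting the estimates above.

Fix an admissible set $\{h_1,\dots,h_\ell\}\subset\CO$ with $\ell\ge3$. Let $\fw$ be the product of the prime ideals of norm at most $\log\log\log N$, and choose $b$ so that every $b+h_i$ is coprime to $\fw$. Let $f$ be a real smooth function with compact support in
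\[
\{t\in(0,\infty)^\ell:\ t_1+\dots+t_\ell<3\}.
\]
Write $f_i$ for its integral over $t_i$, and $f_{ij}$ for its integral over $t_i$ and $t_j$. Put $F(t)=\int_{u_1\ge t_1,\dots,u_\ell\ge t_\ell}f(u)\,du$ and
\[
\lambda_f(n)=\sum_{\fd_1\mid n+h_1,\ \dots,\ \fd_\ell\mid n+h_\ell}\mu(\fd_1)\cdots\mu(\fd_\ell)\,F\Big(\frac{\log|\fd_1|}{\log R},\dots,\frac{\log|\fd_\ell|}{\log R}\Big).
\]
Finally, with $\kappa$ the residue of $\zeta_K$ at $1$, let
\[
\beta=\frac{\kappa\,\phi(\fw)\log R}{|\fw|},\qquad M=\frac{|A(N)|}{|\fw|\beta^{\ell}},\qquad \varrho=\frac{\kappa\,|P(N)|\log R}{|A(N)|}\asymp_K1 .
\]

\begin{lemma}\label{lem:sieve}
Let $\sum^*$ denote a sum over $n\in A(N)$ with $n\equiv b\bmod\fw$. As $N\to\infty$,
\[
\sideset{}{^*}\sum\lambda_f(n)^2=(\|f\|_2^2+o(1))M,\qquad
\sideset{}{^*}\sum_{n+h_i\text{ a large prime}}\lambda_f(n)^2=(\|f_i\|_2^2+o(1))\varrho M .
\]
\end{lemma}

\begin{proof}
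We follow \cite[Section 4]{polymath}. Expand the square in the first sum, with divisors $\fd_j$ and $\fe_j$. For large $N$, every prime ideal dividing a nonzero difference $h_i-h_j$ divides $\fw$. So the congruences on $n$ are soluble exactly when $\fw$ and the ideals $[\fd_j,\fe_j]$ are pairwise coprime. There are at most $R^{6+o(1)}$ terms, so by \eqref{eq:lattice} the sum is $S|A(N)|/|\fw|+O(N^{d-1/2})$, where
\[
S=\sideset{}{'}\sum F\Big(\Big(\frac{\log|\fd_j|}{\log R}\Big)_j\Big)F\Big(\Big(\frac{\log|\fe_j|}{\log R}\Big)_j\Big)\prod_{j=1}^\ell\frac{\mu(\fd_j)\mu(\fe_j)}{|[\fd_j,\fe_j]|}
\]
and the dash denotes the coprimality condition.

On $[0,\infty)^\ell$ the function $F$ agrees with a smooth function of compact support. We may thus write $F(t)=\int\Phi(\xi)\prod_je^{-(1+i\xi_j)t_j}\,d\xi$ there, with $\Phi$ a Schwartz function. Putting $s_j=(1+i\xi_j)/\log R$ and $s_j'=(1+i\xi_j')/\log R$, we get
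\[
S=\iint\Phi(\xi)\Phi(\xi')\prod_{\fp\nmid\fw}\Big(1-\frac1{|\fp|}\sum_{j=1}^\ell\big(|\fp|^{-s_j}+|\fp|^{-s_j'}-|\fp|^{-s_j-s_j'}\big)\Big)\,d\xi\,d\xi'.
\]
The product is $O((\log R)^{3\ell})$, so we may restrict to $|\xi|,|\xi'|\le\sqrt{\log R}$. Let $\zeta_\fw$ be $\zeta_K$ without its Euler factors at $\fw$. In this range the product is asymptotic to
\[
\prod_{j=1}^\ell\frac{\zeta_\fw(1+s_j+s_j')}{\zeta_\fw(1+s_j)\zeta_\fw(1+s_j')}\sim\beta^{-\ell}\prod_{j=1}^\ell\frac{(1+i\xi_j)(1+i\xi_j')}{2+i\xi_j+i\xi_j'} .
\]
The integral of the last product against $\Phi(\xi)\Phi(\xi')$ equals $\int_{[0,\infty)^\ell}(\partial_1\cdots\partial_\ell F)^2=\|f\|_2^2$. This proves the first estimate.

In the second sum only $\fd_i=\fe_i=(1)$ contribute, and the restriction of $F$ to $t_i=0$ is the function associated with $f_i$. We must count large primes $n+h_i$ in a reduced class modulo $\fq=\fw\prod_{j\ne i}[\fd_j,\fe_j]$, where $|\fq|\le|\fw|R^6\le N^\theta$. Replacing the condition $n\in A(N)$ by $n+h_i\in A(N)$ costs $O(N^{d-1})$ for each term. Each $\fq$ occurs at most $(3\ell)^{\omega(\fq)}$ times, and its term in \eqref{eq:BV} is trivially $O(N^d/\phi(\fq))$. By Cauchy--Schwarz and \eqref{eq:BV}, the total error is $O_C(N^d(\log N)^{-C})$ for every $C$.

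The main term is $|P(N)|/\phi(\fw)$ times a sum like $S$ in $\ell-1$ variables, with $\phi$ in place of the norm in the denominators. That change multiplies the Euler product by $1+o(1)$, so the sum is $(\|f_i\|_2^2+o(1))\beta^{1-\ell}$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rich}]
Only the third condition needs proof. Given $r$, take an integer $k\ge e^{4r}$, and put $\ell=rk$ and $q=\ell!$. The union $\{h_1,\dots,h_\ell\}$ of the sets $H_j\subset q\CO$ is admissible, since it lies in one class modulo every prime ideal of norm at most $\ell$.

Let $g$ be a positive multiple of $1/t$ on $[a,1/2]$ and zero elsewhere, normalized by $\int g^2=1$. As $a$ increases from $0$ to $1/2$, the integral $\int tg(t)^2dt$ varies continuously from $0$ to $1/2$. We choose $a$ so that it equals $1/(4\ell)$. Then $a\le1/(4\ell)$, and
\[
\sigma:=\Big(\int g\Big)^2=\log\Big(\frac1{2a}\Big)\int tg(t)^2dt\ge\frac{\log2\ell}{4\ell}\ge\frac1k .
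\]
Consider the function $\prod_ig(t_i)$, restricted to $t_1+\dots+t_\ell<1$. By Markov's inequality, $\ell-1$ independent variables with density $g^2$ have sum less than $1/2$ with probability at least $1/2$. So for this function the three norms below are respectively $\le1$, $\ge\sigma/2$ and $\le\sigma^2$. Approximating in $L^2$, we obtain a smooth $f$, compactly supported in the interior of the same simplex, with
\[
\|f\|_2^2\le2,\qquad\|f_i\|_2^2\ge\sigma/3,\qquad\|f_{ij}\|_2^2\le2\sigma^2\qquad(i\ne j).
\]

Fix a smooth $\psi$, compactly supported in $(0,1)$, with $\int\psi=1$ and $\int\psi^2\le2$. If $n+h_i$ and $n+h_j$ are both large primes, then $\lambda_f(n)=\lambda_{\tilde f}(n)$, where $\tilde f=\psi(t_i)\psi(t_j)f_{ij}$. By Lemma \ref{lem:sieve} applied to $\tilde f$, such $n$ contribute at most $(8\sigma^2+o(1))M$ to $\sum^*\lambda_f(n)^2$.

Write $\langle X\rangle=M^{-1}\sum^*X(n)\lambda_f(n)^2$, and let $X_j(n)$ be the number of large primes in $n+H_j$. We have shown that, for large $N$,
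\[
\langle1\rangle\le3,\qquad\langle X_j\rangle\ge c_1k\sigma,\qquad\langle X_j(X_j-1)\rangle\le9(k\sigma)^2,
\]
where $c_1>0$ depends only on $K$. Since $k\sigma\ge1$, Cauchy--Schwarz gives
\[
\langle1_{X_j>0}\rangle\ge\frac{\langle X_j\rangle^2}{\langle X_j^2\rangle}\ge\frac1{c_1^{-1}+9c_1^{-2}}=:3c .
\]
Summing over $j$, we find an $n\in A(N)$ such that $n+H_j$ contains a prime for at least $cr$ values of $j$. As $N\to\infty$, the same subset of $\{h_1,\dots,h_\ell\}$ must supply these primes for infinitely many $n$.
\end{proof}

\section{Proof of Theorem \ref{thm:comb}}

Put $G=\Z^d$ and
\[
E=\{(h_1,\dots,h_m)\in G^m:\ \{h_1,\dots,h_m\}\notin\CD\}.
\]
This set is invariant under \emph{diagonal translations}, those by vectors $(g,\dots,g)$. Throughout the section we suppose, for a contradiction, that
\begin{equation}\label{eq:hyp}
E\cap B^m\ \text{ is not null for any Bohr set }B.
\end{equation}
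If $B=B(\Gamma,\rho)$ we write $B/n=B(\Gamma,\rho/n)$, so that a sum of at most $n$ elements of $B/n$ lies in $B$. Bohr sets are infinite and symmetric, and the intersection of two of them contains a third. All our random variables take finitely many values.

By a \emph{hypergraph} $F$ we mean a finite set $V$ of vertices together with a set of edges, each an $m$-tuple of distinct vertices. Its \emph{independence ratio} is the maximum of $|S|/|V|$ over the sets $S\subset V$ that contain no edge. For $z:V\to G$ and an edge $e=(v_1,\dots,v_m)$, put $z(e)=(z(v_1),\dots,z(v_m))$. We say that $z$ is a \emph{copy} of $F$ if $z(e)\in E$ for every edge $e$.

We call $F$ \emph{stable} if, for every Bohr set $B$, there are $\gamma>0$ and a Bohr set $B'$ with the following property. For every finite $Y\subset B'$ there is a random map $z:V\to B$ such that
\[
\P(z+y\text{ is a copy of }F)\ge\gamma\qquad\text{for every }y:V\to Y.
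\]
Here the distribution of $z$ may depend on $Y$, but $\gamma$ may not.

\begin{proposition}\label{prop:stable}
Under the assumption \eqref{eq:hyp}, there are stable hypergraphs of arbitrarily small independence ratio.
\end{proposition}

We first show that this implies the theorem. We use the convexity argument behind Erd\H os's theorem \cite{erdos} on complete partite hypergraphs. Li and Ma \cite{LM} combine the same kind of averaging with a sieve theorem for partitioned tuples.

\begin{lemma}\label{lem:box}
Let $\Omega$ have density $\delta$ in a product $X_1\times\dots\times X_n$ of finite sets. Choose $s$ elements from each $X_i$, independently and uniformly. With probability at least $\delta^{s^n}$, all $s^n$ of the resulting $n$-tuples lie in $\Omega$.
\end{lemma}

\begin{proof}
Replace $X_1$ by $X_1^s$, and $\Omega$ by the set of $(x_{1,1},\dots,x_{1,s},x_2,\dots,x_n)$ such that $(x_{1,j},x_2,\dots,x_n)\in\Omega$ for all $j$. By Jensen's inequality the new density is at least $\delta^s$. Now do the same in each of the other coordinates.
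\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comb}]
Let $c$ be the constant in the definition of richness, and take a stable $F$ of independence ratio less than $c$. Let $V$ be its vertex set, let $r=|V|$, and let $k,q$ be the integers that richness provides for this $r$. Apply stability to the Bohr set $B=qG$, obtaining $\gamma$ and $B'$. Choose a finite set $Y\subset B'\cap qG$ with $|Y|>(rk)^2\gamma^{-k^r}$.

By averaging, there is a fixed $z:V\to qG$ such that $z+y$ is a copy of $F$ for a proportion at least $\gamma$ of all $y\in Y^V$. Choose $y_{v,j}\in Y$ independently and uniformly for $v\in V$ and $j\in[k]$, and put
\[
H_v=\{z(v)+y_{v,j}:\ j\in[k]\}\subset qG.
\]
By Lemma \ref{lem:box}, with probability at least $\gamma^{k^r}$ every choice of one point from each $H_v$ is a copy of $F$. The probability that two of the $rk$ points coincide is at most $(rk)^2/|Y|$, which is smaller. So there are pairwise disjoint $k$-element sets $H_v\subset qG$ such that $H_{v_1}\times\dots\times H_{v_m}\subset E$ for every edge $(v_1,\dots,v_m)$.

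Some $D\in\CD$ meets at least $cr$ of these sets, and hence meets all $m$ sets belonging to some edge. Thus $D$ contains the entries of a tuple in $E$. This is impossible, because $\CD$ is closed under taking subsets.
\end{proof}

The proof of Proposition \ref{prop:stable} needs three lemmas. On a finite abelian group we normalize Fourier coefficients as averages, so that $\sum|\hat f|^2=\E|f|^2$.

\begin{lemma}\label{lem:fourier}
Let $Z$ be a finite abelian group. Let $w:Z^m\to[-1,1]$ be invariant under diagonal translations, with $|\hat w|\le\varepsilon$ everywhere. Then for any $f_1,\dots,f_m:Z\to[-1,1]$,
\[
\Big|\E_{x\in Z^m}\,w(x)f_1(x_1)\cdots f_m(x_m)\Big|\le\varepsilon^{1/(m-1)} .
\]
\end{lemma}

\begin{proof}
By invariance, $\hat w$ is supported on $\xi_1+\dots+\xi_m=0$. So the left side is at most
\[
\sum_{\xi_1+\dots+\xi_m=0}|\hat w(\xi)|\prod_{i=1}^m|\hat f_i(\xi_i)| .
\]
If $m=2$, apply Cauchy--Schwarz. If $m\ge3$, apply H\"older's inequality with the conjugate exponents $p=2(m-1)/(m-2)$ and $p'=2(m-1)/m$. By Parseval's identity, $\|\hat w\|_p\le\varepsilon^{1-2/p}=\varepsilon^{1/(m-1)}$. The functions $g_i=|\hat f_i|^{p'}$ satisfy $\|g_i\|_{m/(m-1)}\le1$, so $(g_1*\dots*g_m)(0)\le1$ by Young's inequality. The result follows.
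\end{proof}

A \emph{frame} is a hypergraph with vertex set $T=[m]\times[s]$ in which the $i$th vertex of each edge lies in $\{i\}\times[s]$, and in which two distinct edges share at most one vertex. It is well known that hypergraphs with this last property can be counted using only estimates of the type just proved (see \cite{KNRS}). We combine this with Bogolyubov's method of forming a Bohr set from the large Fourier coefficients.

\begin{lemma}\label{lem:frame}
Assume \eqref{eq:hyp}. Given a frame on $T$ and a Bohr set $B$, there are $\gamma>0$ and a Bohr set $B'$ with the following property. For every finite $Y\subset B'$ there is a random map $t:T\to B$ such that
\[
\P\big(t(e)+y_e\in E\text{ for every edge }e\big)\ge\gamma
\]
for all choices of vectors $y_e\in Y^m$, one for each edge.
\end{lemma}

\begin{proof}
Let $B_0=B/(3|T|)$ and
\[
A=\{x\in E:\ x_i-x_j\in B_0\text{ for all }i,j\}.
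\]
This set is invariant under diagonal translations. It contains $E\cap(B_0/2)^m$, so it is not null. Hence there is a $\delta>0$ such that, for infinitely many $N$, the set $A$ has density at least $\delta$ in some box $a_N+I^m$, where $I=[N]^d$ and $a_N\in G^m$. Put $\gamma=\delta^{s^m}/2$, and choose $\eta>0$ with
\[
s^m\,6^{dm}\,(2\eta)^{1/(m-1)}\le\gamma .
\]

For each such $N$, let $J=\{1-N,\dots,2N\}^d$ and $Z=(\Z/6N\Z)^d$. Reduce the points of $(A-a_N)\cap J^m$ modulo $6N$, and let $u:Z^m\to\{0,1\}$ be the indicator function of the set of all their diagonal translates. Two elements of $J-J$ that are congruent modulo $6N$ are equal, and therefore
\begin{equation}\label{eq:model}
u(x)=1_A(a_N+x)\qquad(x\in J^m).
\end{equation}

Regard the characters of $Z^m$ as points of $((\R/\Z)^d)^m$, and let $\Xi_N=\{\xi:|\hat u(\xi)|\ge\eta\}$. By Parseval's identity, $|\Xi_N|\le\eta^{-2}$. Pass to a subsequence of $N$ along which $|\Xi_N|$ is constant and the elements of $\Xi_N$, listed in some order, converge. Let $\Gamma'\subset(\R/\Z)^d$ consist of the $m$ components of each limit. We take $B'$ to be a Bohr set contained in $B_0\cap B(\Gamma',\eta/(7m))$.

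Now let $Y\subset B'$ be finite. Since $2\pi<7$, we can fix $N$ in our subsequence so large that $I+Y\subset J$ and
\[
|e^{2\pi i\xi\cdot y}-1|\le\eta\qquad(\xi\in\Xi_N,\ y\in Y^m).
\]
For $y\in Y^m$, every Fourier coefficient of $u(\cdot+y)-u$ is then at most $2\eta$ in absolute value. So Lemma \ref{lem:fourier} gives
\begin{equation}\label{eq:cut}
\Big|\E_{x\in I^m}\big(u(x+y)-u(x)\big)f_1(x_1)\cdots f_m(x_m)\Big|\le6^{dm}(2\eta)^{1/(m-1)}\le\gamma s^{-m}
\end{equation}
for all $f_i:I\to[-1,1]$.

Let $x:T\to I$ be a uniformly random map. In the product $\prod_eu(x(e)+y_e)$, remove the shifts $y_e$ one at a time. When treating the edge $e$, condition on the values of $x$ outside $e$. Each of the other factors then depends on at most one of the $m$ remaining variables, so \eqref{eq:cut} applies. There are at most $s^m$ edges, and hence
\[
\E\prod_eu(x(e)+y_e)\ge\E\prod_eu(x(e))-\gamma\ge\delta^{s^m}-\gamma=\gamma ,
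\]
by Lemma \ref{lem:box}. Put $t_0(i,j)=a_{N,i}+x(i,j)$. By \eqref{eq:model}, the event
\begin{equation}\label{eq:event}
t_0(e)+y_e\in A\quad\text{for every edge }e
\end{equation}
has probability at least $\gamma$, whatever the vectors $y_e$.

It remains to move the values into $B$. Fix a base vertex in each connected component of the frame. For $\tau\in T$ let $t_1(\tau)=t_0(\tau)-t_0(\tau_0)$, where $\tau_0$ is the base vertex of the component of $\tau$. Define $t=t_1$ if all values of $t_1$ lie in $B$, and $t=0$ otherwise. This definition does not involve the $y_e$. On the event \eqref{eq:event}, the values of $t_0$ at two vertices of an edge differ by a sum of three elements of $B_0$. Hence $t_1$ takes its values in $B$, and $t=t_1$. Each $t(e)+y_e$ is then a diagonal translate of a point of $A$, and so lies in $E$.
\end{proof}

The last lemma provides frames that are well connected despite being sparse.

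\begin{lemma}\label{lem:random}
Let $V$ be a nonempty finite set and let $0<\varepsilon\le1$. There are an integer $s$ and a set $\CL$ of tuples $((j_1,v_1),\dots,(j_m,v_m))\in([s]\times V)^m$ such that:
\begin{enumerate}
\item[(a)] two distinct members of $\CL$ have the same $j_i$ for at most one $i$;
\item[(b)] $\CL$ meets $S_1\times\dots\times S_m$ whenever each $S_i\subset[s]\times V$ has at least $\varepsilon s|V|$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $C=\lceil16m|V|\varepsilon^{-m}\rceil$, and choose $Cs$ tuples independently and uniformly. By Chernoff's inequality, a given product as in (b) receives fewer than $\varepsilon^mCs/2$ of them with probability at most $e^{-\varepsilon^mCs/8}\le e^{-2m|V|s}$. There are at most $2^{m|V|s}$ such products. So, with probability tending to $1$ as $s\to\infty$, each receives at least $\varepsilon^mCs/2$ tuples.

The expected number of pairs of chosen tuples that agree in two of the $j_i$ is at most $C^2m^2/4$. With probability at least $3/4$ there are thus at most $C^2m^2$ such pairs. Take an outcome with both properties, and delete both members of every such pair. Then (a) holds, and so does (b) once $\varepsilon^mCs/2>2C^2m^2$.
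\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stable}]
The hypergraph with one vertex and no edges is stable. Suppose that $F$ is stable, with vertex set $V$ and independence ratio $a$. It suffices to construct a stable $F^+$ of independence ratio at most $(1-\frac1{2m})a$.

Apply Lemma \ref{lem:random} with $\varepsilon=a/2$, and let $T=[m]\times[s]$. The vertex set of $F^+$ is $T\times V$. Its \emph{inner} edges are the edges of $F$, placed on each of the sets $\{\tau\}\times V$. Its \emph{outer} edges are the tuples
\[
((1,j_1,v_1),\dots,(m,j_m,v_m))\qquad\text{with }((j_1,v_1),\dots,(j_m,v_m))\in\CL .
\]
By (a), the outer edges project bijectively onto the edges of a frame on $T$.

Suppose that $S\subset T\times V$ contains no edge, and put $S_i=\{(j,v):(i,j,v)\in S\}$. The inner edges force $|S_i|\le as|V|$ for every $i$. By (b), the outer edges force $|S_i|<as|V|/2$ for some $i$. This gives the claimed bound on the independence ratio.

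To check stability, let $B$ be a Bohr set. Apply Lemma \ref{lem:frame} to our frame and $B/2$, obtaining $\gamma_1$ and $B_1'$. Choose a Bohr set $B_2\subset(B/2)\cap(B_1'/2)$, and apply the stability of $F$ to $B_2$, obtaining $\gamma_2$ and $B_2'$. Let $B'$ be a Bohr set contained in $B_2\cap B_2'$.

Given a finite $Y\subset B'$, let $z_\tau:V\to B_2$, for $\tau\in T$, be independent samples of the random map that the stability of $F$ provides for $Y$. Their values lie in a fixed finite set $Y_0\subset B_2$, and $Y_0+Y\subset B_1'$. Let $t:T\to B/2$ be the random map that Lemma \ref{lem:frame} provides for $Y_0+Y$, taken independently of the $z_\tau$. Define
\[
z(\tau,v)=t(\tau)+z_\tau(v)\in B.
\]
Fix $y:T\times V\to Y$. Whether $z+y$ sends all inner edges into $E$ does not depend on $t$, by diagonal invariance, and this happens with probability at least $\gamma_2^{|T|}$. Conditionally on the $z_\tau$, the points $z_\tau(v)+y(\tau,v)$ are fixed elements of $Y_0+Y$. So $z+y$ sends all outer edges into $E$ with conditional probability at least $\gamma_1$. Therefore $z+y$ is a copy of $F^+$ with probability at least $\gamma_1\gamma_2^{|T|}$, a bound that does not depend on $Y$.
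\end{proof}

\section{Number fields with infinitely many units}

We now deduce Theorem \ref{thm:K}. By Dirichlet's theorem $K$ has a unit of infinite order, and we let $u$ be its square. Multiplication by $u$ permutes the primes of $\CO$, so it preserves the set $E\subset\CO^m$ of tuples that are not Dickson tuples. By Proposition \ref{prop:rich} and Theorem \ref{thm:comb}, there is a Bohr set $B=B(\Gamma,\rho)$ such that $E\cap B^m$ is null. We will show that the images of $B^m$ under powers of $u$ cover almost all of $(q\CO)^m$ for a suitable $q$.

View $\Gamma$ as a subset of $\operatorname{Hom}(\CO,\R/\Z)$, which is an $\CO$-module under $(a\alpha)(h)=\alpha(ah)$. The submodule $\Lambda$ generated by $\Gamma$ is a finitely generated abelian group. Let $q$ be the exponent of its torsion subgroup. Then $q\Lambda$ is torsion-free, so $X=\operatorname{Hom}(q\Lambda,\R/\Z)$ is a torus, possibly trivial. The evaluation map $\iota:\CO\to X$ has dense image, because no nonzero element of $q\Lambda$ vanishes on $\CO$. Define an automorphism $T$ of $X$ and an open neighbourhood $U$ of $0$ by
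\[
(Tx)(\lambda)=x(u\lambda),\qquad U=\{x\in X:\ \|x(q\alpha)\|<\rho\text{ for all }\alpha\in\Gamma\}.
\]
Then $T\iota(h)=\iota(uh)$, and $\iota(h)\in U$ if and only if $qh\in B$. We let $\iota$ and $T$ act on $m$-tuples coordinatewise.

Suppose that $u^n\lambda=\lambda$ with $\lambda\in q\Lambda$ and $n\ge1$. Since $u^n-1$ divides a nonzero rational integer and $q\Lambda$ is torsion-free, we get $\lambda=0$. So every nontrivial character of $X^m$ has an infinite orbit under $T$. The Fourier coefficients of an invariant $L^2$ function are constant on these orbits, and so $T$ is ergodic on $X^m$. Consequently, for any $\varepsilon>0$ there is an $L$ such that the closed set
\[
C=X^m\setminus\bigcup_{j=0}^LT^{-j}(U^m)
\]
has Haar measure less than $\varepsilon$.

If $h\in\CO^m$ and $\iota(h)\notin C$, then $u^jqh\in B^m$ for some $j\le L$. Hence
\[
\{h\in\CO^m:\ qh\in E\}\subset\iota^{-1}(C)\cup\bigcup_{j=0}^L\{h\in\CO^m:\ u^jqh\in E\cap B^m\}.
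\]
Each set in the last union is null, since $h\mapsto u^jqh$ is injective and maps a cube of side $N$ into a cube of side $O_j(N)$. By Weyl's criterion, the images under $\iota$ of cubes of side $N$ become equidistributed in $X^m$ as $N\to\infty$, uniformly in the position of the cube. As $C$ is closed, $\iota^{-1}(C)$ has upper Banach density at most $\varepsilon$. Letting $\varepsilon\to0$, we conclude that $E\cap(q\CO)^m$ is null. This proves Theorem \ref{thm:K}.

\section{The limits of the method}\label{sec:limits}

The statement of the Maynard--Tao theorem would not have sufficed for Theorem \ref{thm:Z}. Among any five integers there are three for which one of the two gaps is at least twice the other. So the triples with this property are $(3,5)$-plausible in the sense of \cite{GKKL}, and yet they omit a positive proportion of $B^3$ for every Bohr set $B$.

Nor can richness give much more than Theorem \ref{thm:comb}. Fix an irrational $\alpha$, and consider the finite sets $H\subset\Z$ for which $\alpha H$ lies in an arc of length $1/3$ modulo $1$. Averaging over arcs shows that this family is rich, with $c=1/3$ and $k=q=1$. But for every $q$ it omits $\{0,h\}$ for one third of the multiples $h$ of $q$. Extending Theorem \ref{thm:K} to $\Q$ therefore requires further information about the primes.

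Finally, the finite subsets of $\CO$ with no three-term arithmetic progression form a rich family that is invariant under units. Indeed, with $k=2r^2$ one can choose a point from each $H_j$ greedily. Every Bohr set contains a progression $0,h,2h$ with $h\ne0$, so for $m\ge3$ the null sets in our theorems cannot be removed by these arguments.

\end{document}
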